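\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathsf{CA}}
\newcommand{\bqo}{\Delta^0_2\text{-}\mathsf{bqo}}
\newcommand{\emb}{\hookrightarrow}

\title[A short proof of Fra\"iss\'e's conjecture]{A short proof of Fra\"iss\'e's conjecture\\ from pseudo $\Pi^1_1$-comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freund has derived Fra\"iss\'e's conjecture from an axiom of pseudo $\Pi^1_1$-comprehension. We give a short proof of his theorem that rests on three textbook results: the open Ramsey theorem, $\Sigma^1_1$-choice and Higman's lemma. A greedy construction takes the place of $\beta$-models. Instead of quoting Montalb\'an's analysis of the conjecture, we prove a simple criterion for well-quasi-orders, which applies to linear orders directly, without trees or ranks.
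\end{abstract}

\maketitle

\section{Introduction}

Fra\"iss\'e's conjecture says that embeddability is a well-quasi-order on the countable linear orders: whenever $L_0,L_1,\ldots$ are such orders, some $L_i$ embeds into a later~$L_j$. It has been a theorem since the work of Laver~\cite{laver}, but its place in reverse mathematics~\cite{simpson} has yet to be determined. Montalb\'an~\cite{montalban17} found a proof in $\PCA_0$. In the other direction, Shore~\cite{shore} derived arithmetical transfinite recursion from the conjecture (see also~\cite{freund-manca}), and a recent preprint of Chopra~\cite{chopra} shows that $\ATR$ is too weak to prove it.

Being a true $\Pi^1_2$-statement, the conjecture cannot imply $\Pi^1_1$-comprehension. This suggests looking for a proof from one of the $\Pi^1_2$-approximations to that axiom, which have been developed by Towsner~\cite{towsner} and by Suzuki and Yokoyama~\cite{suzuki-yokoyama}. Freund~\cite{freund} gave such a proof from the following principle.

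\begin{definition}
A countable coded $\omega$-model $\mathcal M$ satisfies $\PCA(X)$ if it contains~$X$ as well as the set $\{n\mid\mathcal M\vDash\varphi(n,X)\}$ for each $\Pi^1_1$-formula $\varphi$ whose only set parameter is~$X$. The theory $\PCA^\Gamma_0$ consists of $\ACA$ and the axiom that, for every~$X$, there is a countable coded $\omega$-model of $\ATR+\PCA(X)$.
\end{definition}

Since these models are closed under complements, we may just as well take $\varphi$ to be~$\Sigma^1_1$. Freund, Kowalik and Manca~\cite{fkm} have characterized the theory by a well-ordering principle. The purpose of the present paper is to give a simpler proof of the main result of~\cite{freund}.

\begin{theorem}[Freund]\label{thm:main}
The theory $\PCA^\Gamma_0$ proves Fra\"iss\'e's conjecture.
\end{theorem}

The original proof has two parts. The first shows that the three-element antichain is $\bqo$ (see Definition~\ref{def:bqo}). It passes from a hyperjump to a $\beta$-model inside an $\omega$-model, inspects the proof of the arithmetical Ramsey theorem in Section~VI.6 of~\cite{simpson}, and ends with a parity argument (to which Remark~3.7 of~\cite{freund} indicates an alternative). The second part quotes the main theorem of~\cite{montalban17}, by which this property of the antichain implies Fra\"iss\'e's conjecture over $\ATR$. That theorem depends on an analysis of well-founded labelled trees and on the earlier translation between scattered orders and signed trees~\cite{montalban06}.

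We replace both parts. In Section~\ref{sect:colourings}, the first becomes a single short proof, in which comprehension is used once to run a greedy construction. A reader who is content to quote Montalb\'an's theorem can stop there. Sections~\ref{sect:criterion} and~\ref{sect:orders} make the quotation unnecessary. We prove a criterion for well-quasi-orders by a recursion on finite sets, and we apply it to orders of three kinds: right indecomposable intervals, left indecomposable intervals, and the orders $A+1+A$ for such intervals~$A$. No $\beta$-models, barriers, minimal bad arrays, labelled trees or Hausdorff ranks occur. The sources of the ideas that we retain are named in each section.

Apart from elementary facts, the proof of Theorem~\ref{thm:main} uses the following results only (see Theorems~V.9.7, V.8.3 and~X.3.22 of~\cite{simpson}).
\begin{enumerate}[label=(\roman*)]
\item $\ATR$ proves the \emph{open Ramsey theorem}: if $S$ is a set of finite subsets of~$\mathbb N$, each infinite $Z\subseteq\mathbb N$ has an infinite subset $H$ such that either every or no infinite subset of $H$ has an initial segment in~$S$.
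\item $\ATR$ proves \emph{$\Sigma^1_1$-choice}: if $\varphi$ is $\Sigma^1_1$ and $\forall n\exists X\,\varphi(n,X)$ holds, there is a sequence of sets $X_n$ with $\forall n\,\varphi(n,X_n)$.
\item $\ACA$ proves \emph{Higman's lemma}: the finite sequences in a well-quasi-order $Q$ are well-quasi-ordered, where $\sigma\leq\tau$ means that some strictly increasing $h$ satisfies $\sigma(i)\leq_Q\tau(h(i))$ for all $i$ below the length of~$\sigma$.
\end{enumerate}
As usual, a quasi-order $Q$ is a well-quasi-order if it has no bad sequence, i.\,e., no infinite sequence $q_0,q_1,\ldots$ with $q_m\not\leq_Q q_n$ for all $m<n$.

\section{Eventually constant colourings}\label{sect:colourings}

In this section, we prove the Ramsey-theoretic fact that we need. Our notation follows~\cite{freund}. Thus $[X]^{<\omega}$ and $[X]^\omega$ consist of the finite and of the infinite subsets of~$X\subseteq\mathbb N$. We write $X[n]$ for the set of the $n$ least elements of~$X$, while $X^-$ is $X$ without its minimum. For finite~$s$, the set $X/s$ consists of those elements of $X$ that exceed all elements of~$s$.

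\begin{definition}\label{def:bqo}
A function $f$ on $[\mathbb N]^{<\omega}$ is \emph{eventually constant} if the sequence of values $f(X[n])$ stabilizes for every $X\in[\mathbb N]^\omega$. Its final value is denoted by~$\overline f(X)$. The statement that \emph{$\mathbf 3$ is $\bqo$} means that the equation $\overline f(H)=\overline f(H^-)$ has a solution $H\in[\mathbb N]^\omega$ whenever $f:[\mathbb N]^{<\omega}\to\{0,1,2\}$ is eventually constant.
\end{definition}

The next proof is a diagonalization in the tradition of Galvin and Prikry~\cite{galvin-prikry}. It is known that one hyperjump and $\ATR$ suffice for such an argument, by a construction that selects a decreasing sequence of infinite sets from a $\beta$-model (see~\cite{freund} and Section~2.2 of~\cite{marcone-osso}, both based on~\cite{simpson}). We select no infinite sets along the way and merely record finitely many requirements that some infinite set can meet. For this reason, $f$ remains the only set parameter. The observation that $H$ freezes one of its finite subsets is taken from the proof of Theorem~3.8 in~\cite{freund}, which follows~\cite{montalban17}.

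\begin{proposition}[$\PCA^\Gamma_0$]\label{prop:three}
The antichain $\mathbf 3$ is $\bqo$.
\end{proposition}
\begin{proof}
Let $f:[\mathbb N]^{<\omega}\to\{0,1,2\}$ be eventually constant. This assumption is~$\Pi^1_1$, and the existence of a solution $H$ is~$\Sigma^1_1$. So we may argue inside an $\omega$-model of $\ATR+\PCA(f)$.

Say that $Y\in[\mathbb N]^\omega$ \emph{freezes} a finite set $s$ if we have $f(s\cup t)=f(s)$ for all finite $t\subseteq Y/s$. In this case, every infinite subset of $Y$ freezes $s$ as well. We first construct a $Z\in[\mathbb N]^\omega$ with the following property:
\begin{equation}\label{eq:freeze}
\text{if $s\in[Z]^{<\omega}$ is frozen by some $Y\in[Z]^\omega$, then it is frozen by $Z$.}
\end{equation}
Let $P$ consist of the pairs $\langle u,F\rangle$ such that $u$ is finite, $F$ is a set of subsets of~$u$, and some infinite set with initial segment $u$ freezes all members of~$F$. This is a $\Sigma^1_1$-condition with parameter~$f$, so that $P$ exists. It contains $\langle\emptyset,\emptyset\rangle$, and we stay in $P$ when we extend $u$ by the next element of a witness. By recursion, we thus find pairs $\langle u_n,F_n\rangle\in P$ such that $u_0=\emptyset$, the set $u_{n+1}$ extends $u_n$ by a new largest element, we have $F_n\subseteq F_{n+1}$, and $F_n$ is maximal under inclusion subject to $\langle u_n,F_n\rangle\in P$.

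Put $Z=\bigcup_n u_n$. This set freezes each $s\in F_n$, because any finite $t\subseteq Z/s$ is contained in a witness for $\langle u_k,F_k\rangle\in P$ when $k\geq n$ is large. Given $s$ and $Y$ as in~\eqref{eq:freeze}, take the least $n$ with $s\subseteq u_n$. Then $u_n$ is an initial segment of $Y'=u_n\cup(Y/s)$. The set $Y'$ freezes all members of $F_n$ due to $Y'\subseteq Z$, and it freezes $s$ due to $Y'/s=Y/s$. By maximality we get $s\in F_n$, which proves~\eqref{eq:freeze}.

For $i<3$, let $S_i$ consist of the $s\in[Z]^{<\omega}$ that are frozen by $Z$ and satisfy $f(s)=i$. Three applications of the open Ramsey theorem yield an $H\in[Z]^\omega$ such that, for each~$i$, either every or no element of $[H]^\omega$ has an initial segment in~$S_i$. Now $H$ freezes some $s\in[H]^{<\omega}$. Otherwise, each finite subset of $H$ could be end-extended within $H$ so as to change the value of~$f$, and iteration would give a set along which $f$ does not stabilize. By~\eqref{eq:freeze} we have $s\in S_i$ for $i=f(s)$. Since $s\cup(H/s)$ has an initial segment in~$S_i$, so does every $X\in[H]^\omega$. That segment is frozen by $Z\supseteq X$, which yields $\overline f(X)=i$. In particular, we have $\overline f(H)=\overline f(H^-)$.
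\end{proof}

\section{A criterion for well-quasi-orders}\label{sect:criterion}

In this section, we turn Proposition~\ref{prop:three} into a tool for excluding bad sequences. The idea that a bad sequence of well-founded objects gives rise to an eventually constant colouring is due to Montalb\'an~\cite{montalban17}, and the following can be seen as an abstract form of his result on labelled trees. Playing off $X$ against $X^-$ is a familiar technique from the theory of better-quasi-orders (see~\cite{nash-williams,ems}). Here it is reduced to the recursion~\eqref{eq:recursion}.

\begin{proposition}[$\ACA$]\label{prop:criterion}
Assume that $\mathbf 3$ is $\bqo$. Consider a quasi-order $\leq_Q$ on $Q\subseteq\mathbb N$, a function $c:Q\to\{0,1,2\}$ and a relation ${\prec}\subseteq{\leq_Q}$ that admits no infinite sequence $x_0\succ x_1\succ\ldots\,$. Suppose that all $x,y\in Q$ satisfy
\begin{equation}\label{eq:descent}
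x\not\leq_Q y\text{ and }c(x)=c(y)\quad\Longrightarrow\quad x'\not\leq_Q y\text{ for some }x'\prec x.
\end{equation}
Then $Q$ is a well-quasi-order.
\end{proposition}
\begin{proof}
Let $x*y$ be the numerically least $x'\prec x$ with $x'\not\leq_Q y$, and put $x*y=x$ if there is none. We always have $x*y\leq_Q x$, and $x\not\leq_Q y$ implies $x*y\not\leq_Q y$.

Suppose that $q_0,q_1,\ldots$ is bad. Writing $s^\circ$ for $s$ without its maximum, we define $p:[\mathbb N]^{<\omega}\to Q$ by $p(\emptyset)=q_0$ and
\begin{equation}\label{eq:recursion}
p(\{n\})=q_n,\qquad p(s)=p(s^\circ)*p(s^-)\quad\text{for }|s|\geq2.
\end{equation}
By induction on $|s|\geq 2$, we show $p(s)\not\leq_Q p(s^-)$. It is enough to see $p(s^\circ)\not\leq_Q p(s^-)$. For $|s|=2$, this holds because our sequence is bad. For $|s|>2$, consider $t=(s^\circ)^-=(s^-)^\circ$. We have $p(s^\circ)\not\leq_Q p(t)$ by the induction hypothesis and $p(s^-)\leq_Q p(t)$ by~\eqref{eq:recursion}, so that we can conclude by transitivity.

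For infinite $X$ and $n\geq1$, we have $p(X[n+1])=p(X[n])$ or $p(X[n+1])\prec p(X[n])$. Hence $p$ is eventually constant, and so is $c\circ p$. As $\mathbf 3$ is $\bqo$, there is an $H$ such that $x=\overline p(H)$ and $y=\overline p(H^-)$ satisfy $c(x)=c(y)$. Taking $s=H[n]$ with $n$ large, we obtain $x\not\leq_Q y$ and $x=x*y$. But \eqref{eq:descent} yields $x*y\prec x$, so that we have an infinite sequence $x\succ x\succ\ldots\,$, against the assumption.
\end{proof}

\section{Intervals in scattered orders}\label{sect:orders}

In this section, we apply the criterion to linear orders. The decomposition into finitely many indecomposable orders and its interplay with Higman's lemma go back to Laver~\cite{laver} (see~\cite{montalban06} for the reverse mathematics), while the concluding condensation argument is in essence Hausdorff's~\cite{hausdorff}.

A linear order is scattered if $\mathbb Q$ does not embed into it. Recall that every countable linear order embeds into any dense order with at least two points. Working in $\PCA^\Gamma_0$, we fix a countable scattered order $L$ and a coded $\omega$-model
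\begin{equation*}
\mathcal M\vDash\ATR+\PCA(L).
\end{equation*}
By an \emph{interval} we mean a convex subset of $L$ that lies in~$\mathcal M$. For orders $A,B\in\mathcal M$, we write $A\emb B$ if $\mathcal M$ contains an embedding of $A$ into~$B$. The notations $(a,b)$, $[a,b)$ and $[a,b]$ refer to~$L$, and we put $A_{\geq a}=\{x\in A\mid x\geq a\}$, with $A_{\leq a}$ defined analogously.

Unless noted otherwise, we argue outside of $\mathcal M$ and represent its elements by their indices. Quantifiers over $\mathcal M$ then range over numbers. So the relation $\emb$ and all notions defined below are arithmetical in the code of~$\mathcal M$, and $\ACA$ allows us to use them in comprehension, in induction and in the choice of least witnesses. In particular, induction shows that any finite list of elements of $\mathcal M$ is coded in~$\mathcal M$.

\begin{definition}
A non-empty interval is \emph{right} (\emph{left}) \emph{indecomposable} if it embeds, in the sense of~$\emb$, into each of its non-empty final (initial) segments in~$\mathcal M$. It is \emph{indecomposable} if one of the two applies. An interval $A$ is called
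\begin{enumerate}[label=(\alph*)]
\item \emph{finitary} if it is a finite (possibly empty) sum of indecomposable intervals,
\item \emph{small} if $(a,b)$ is finitary for all $a<b$ in~$A$,
\item \emph{basic} if it is small and indecomposable.
\end{enumerate}
\end{definition}

Singletons are basic, and subintervals of small intervals are small. If a non-empty small interval $A$ has no maximum, then $\mathcal M$ contains a cofinal sequence $a_0<a_1<\ldots$ in $A$ with any prescribed first entry. We obtain
\begin{equation}\label{eq:sum}
A_{\geq a_0}=A_0+A_1+\ldots\quad\text{with}\quad A_n=[a_n,a_{n+1}),
\end{equation}
where each $A_n$ is a non-empty finite sum of basic intervals.

To embed such a sum, we use the following notion. An order $C$ \emph{recurs} in an interval $B$ if each $b\in B$ admits a $b'>b$ in $B$ with $C\emb[b,b')$. When $C$ and $D$ recur in~$B$, so does $C+D$.

\begin{lemma}\label{lem:glue}
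Let $A_0,A_1,\ldots$ be a sequence of intervals that is coded in~$\mathcal M$. If each $A_n$ recurs in the non-empty interval~$B$, we have $A_0+A_1+\ldots\emb B$.
\end{lemma}
\begin{proof}
We argue in~$\mathcal M$. Use $\Sigma^1_1$-choice to select points $g(n,b)>b$ in $B$ and embeddings $e_{n,b}:A_n\to[b,g(n,b))$ for all $n\in\mathbb N$ and $b\in B$. Pick $b_0\in B$ and set $b_{n+1}=g(n,b_n)$. The maps $e_{n,b_n}$ combine into the required embedding.
\end{proof}

We come to the central step. The auxiliary orders $A+1+A$ serve two purposes: they leave room for recurrence, and they let us read off well-foundedness from the fact that $L$ is scattered.

\begin{proposition}\label{prop:basic}
The finite sums of basic intervals are well-quasi-ordered by~$\emb$.
\end{proposition}
\begin{proof}
By Higman's lemma, it suffices to treat the basic intervals themselves. Let $Q$ contain two distinct elements for each basic interval~$A$, which stand for $A$ and for $\widehat A=A+1+A$. We order $Q$ by~$\emb$. Put $c(A)=0$ if $A$ is right indecomposable, $c(A)=1$ if it is not, and $c(\widehat A)=2$. The relation ${\prec}\subseteq{\emb}$ holds in precisely the following cases, where $A$ and $C$ are basic:
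\begin{equation*}
A\prec\widehat A,\qquad\qquad\widehat C\prec A\quad\text{if}\quad\widehat C\emb A.
\end{equation*}
In view of Proposition~\ref{prop:three}, it remains to check that these data are as in Proposition~\ref{prop:criterion}.

An infinite $\prec$-descending sequence would give intervals $C_n$ with $\widehat C_{n+1}\emb C_n$ for all~$n$. We could then choose points $z_n\in C_n$ and embeddings $e^0_n,e^1_n:C_{n+1}\to C_n$ with range below and above~$z_n$, respectively. For each binary string $\sigma$ of length~$n$, put
\begin{equation*}
w_\sigma=e_0^{\sigma(0)}\circ\ldots\circ e_{n-1}^{\sigma(n-1)}(z_n)\in L.
\end{equation*}
We have $w_{\sigma0\tau}<w_\sigma<w_{\sigma1\tau}$ for all $\sigma$ and~$\tau$. So these points are ordered like the dyadic rationals between $0$ and~$1$, which is impossible since $L$ is scattered.

To verify \eqref{eq:descent} for colour~$2$, assume $\widehat A\not\emb\widehat B$. Any embedding of $A$ into $B+1+B$ maps a non-empty final segment of $A$ into a single summand, and likewise for an initial segment. As $A$ is indecomposable and $B$ is non-empty, $A\emb\widehat B$ would thus entail $A\emb B$ and hence $\widehat A\emb\widehat B$. So $A\prec\widehat A$ is the desired witness.

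For colour~$0$, assume that $A\not\emb B$ with $A$ and $B$ right indecomposable. Then $A$ has no maximum, for otherwise it would be a singleton. Write $A_{\geq a_0}$ as in~\eqref{eq:sum}, and split each $A_n$ into finitely many basic summands. Any such summand $C\subseteq A_n$ lies below $a_{n+1}$ and satisfies $C\emb A\emb A_{\geq a_{n+2}}$, which shows $\widehat C\prec A$. We claim that $\widehat C\not\emb B$ holds for one of these~$C$. If not, each of them recurs in~$B$, as we get $C+1\emb B\emb B_{\geq b}$ for all $b\in B$. Then each $A_n$ recurs in~$B$, and Lemma~\ref{lem:glue} yields the contradiction $A\emb A_{\geq a_0}\emb B$.

For colour~$1$, both intervals are left indecomposable, so that the mirror image of the last argument applies.
\end{proof}

It remains to show that the previous result covers all intervals.

\begin{lemma}\label{lem:small}
Every small interval is finitary.
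\end{lemma}
\begin{proof}
Let $A$ be small. We claim that each $a_0\in A$ admits a $b\geq a_0$ in $A$ such that $A_{\geq b}$ is indecomposable. If $A$ has a maximum, we take it as~$b$. Otherwise, consider the intervals $A_n$ from~\eqref{eq:sum}. Only finitely many of them embed into no later one, since infinitely many would form a bad sequence, against Proposition~\ref{prop:basic}. By transitivity, there is an $N$ such that each $A_n$ with $n\geq N$ embeds into $A_m$ for arbitrarily large~$m$. These $A_n$ recur in every non-empty final segment $B\in\mathcal M$ of~$A$. Lemma~\ref{lem:glue} gives $A_{\geq a_N}\emb B$, so that the claim holds with $b=a_N$.

We may assume that $A$ has at least two points. By the claim and its mirror image, we find $a<b$ in $A$ such that $A_{\leq a}$ and $A_{\geq b}$ are indecomposable. Hence $A=A_{\leq a}+(a,b)+A_{\geq b}$ is finitary.
\end{proof}

\begin{proposition}\label{prop:all}
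Every interval is a finite sum of basic intervals.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:small}, it suffices to show that $L$ is small. The same lemma shows that an interval is small if it is the sum of two small intervals, since each subinterval is then a sum of two finitary ones.

Write $a\sim b$ if the closed interval between $a$ and $b$ is small. For $a\leq b\leq d$, it follows that $a\sim d$ holds precisely if we have $a\sim b$ and $b\sim d$. So $\sim$ is an equivalence relation with convex classes. Let us check that these lie in~$\mathcal M$. The statement that $(a,b)$ is finitary asserts, in~$\mathcal M$, that there is a finite list of summands~$C$, each marked as right or left, such that every $x\in C$ admits an embedding of $C$ into $C_{\geq x}$ or $C_{\leq x}$, respectively. By $\Sigma^1_1$-choice, this is equivalent to a $\Sigma^1_1$-formula whose only set parameter is~$L$. Hence $\mathcal M$ contains the set of pairs $a<b$ for which $(a,b)$ is finitary, and $\sim$ is arithmetical in this set and~$L$.

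Each class is thus a small interval. No two classes are adjacent, because their sum would be a small interval, in which all points are equivalent. If there were several classes, a set of representatives would therefore be a dense order with at least two points. Since $L$ is scattered, there is at most one class, which means that $L$ is small.
\end{proof}

We can now deduce the result that was stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider countable linear orders $L_0,L_1,\ldots\,$. If some $L_j$ with $j>0$ is not scattered, then $L_0$ embeds into it. Otherwise, $L=L_1+L_2+\ldots$ is scattered. Indeed, since $\mathbb Q$ does not embed into~$\mathbb N$, an embedding into $L$ would send two rationals into the same summand, together with all rationals between them. Choose $\mathcal M$ for this~$L$ as above. The summands $L_i$ are intervals, so that Propositions~\ref{prop:basic} and~\ref{prop:all} provide $0<i<j$ with $L_i\emb L_j$. An embedding that lies in $\mathcal M$ is an actual embedding.
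\end{proof}

To conclude, we explain how the same arguments recover the sharper intermediate results of~\cite{montalban17,freund}. This is not needed for Theorem~\ref{thm:main}.

\begin{remark}
(a) About $\mathcal M$, we have only used that it contains $L$ and the $\sim$-classes and that it satisfies $\ACA$ and $\Sigma^1_1$-choice. Such a model is available in $\ATR$. Indeed, this theory proves that the initial segments of a scattered order can be listed in a sequence (Clote~\cite{clote}; see also Theorem~4.8 of~\cite{frittaion-marcone}) and that each set lies in a coded $\omega$-model of $\ACA$ and $\Sigma^1_1$-choice (see Section~VIII.4 of~\cite{simpson}). A model that contains $L$ and the list will contain all convex subsets of~$L$. So Sections~\ref{sect:criterion} and~\ref{sect:orders} reprove Montalb\'an's theorem: over $\ATR$, Fra\"iss\'e's conjecture holds if $\mathbf 3$ is $\bqo$.

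(b) Freund's cofinite $\Delta^0_2$-Ramsey theorem provides, for eventually constant $g$ with values in $\{0,1\}$, an infinite $H$ on whose cofinite subsets $\overline g$ is constant. The proof of Proposition~\ref{prop:three} establishes this principle, as the model used there contains all cofinite subsets of~$H$. That the principle makes $\mathbf 3$ a $\bqo$ (Theorem~3.8 of~\cite{freund}) can be seen without a parity argument. Given an eventually constant $f$ with values in $\{0,1,2\}$, put $g(s)=1$ if $s\neq\emptyset$ and $f(s)<f(s^-)$, and $g(s)=0$ otherwise. Then $g$ is eventually constant, and $\overline g(X)=1$ means $\overline f(X)<\overline f(X^-)$. For $H$ as above, the sequence $\overline f(H),\overline f(H^-),\overline f(H^{--}),\ldots$ in $\{0,1,2\}$ is monotone, so that two consecutive entries agree.
\end{remark}

\end{document}
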